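\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\VV}{{\mathbb V}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\op}{\operatorname}
\newcommand{\Sat}{{\op{Sat}}}
\newcommand{\Sp}{\op{Sp}}
\newcommand{\SL}{\op{SL}}
\newcommand{\Sym}{\op{Sym}}
\newcommand{\Hdg}{\op{Hdg}}
\newcommand{\Xb}{\overline X}

\begin{document}

\title{Poincar\'e duality for the tautological rings of toroidal
compactifications of $\calA_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $g\ge6$ the ring generated by the Hodge and boundary classes of a
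smooth projective toroidal compactification of $\calA_g$ is never
Gorenstein, in Chow or in cohomology. For the $s$-th fibre power of the
universal abelian variety, the tautological cohomology ring of any such
compactification is Gorenstein if and only if $g=1$ or $g+s\le5$.
\end{abstract}

\section{Introduction}

Let $\calX_g\to\calA_g$ be the universal family over the stack of
complex principally polarized abelian varieties of dimension $g\ge1$.
We write $X=\calX_g^s$ for its $s$-th fibre power, so that $X=\calA_g$
for $s=0$. Throughout, $\Xb$ is a projective toroidal compactification
of $X$ given by a basic fan (\cite{FC}, \cite{Pk}). It is a smooth stack
of dimension $n=\frac12g(g+1)+gs$ with normal crossings boundary, and it
has a morphism
$$
 \varphi:\Xb\rightarrow\calA_g^\Sat
 =\calA_g\sqcup\calA_{g-1}\sqcup\dots\sqcup\calA_0
$$
to the Satake compactification. Coefficients are rational unless we say
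otherwise.

Three kinds of classes come with $\Xb$. The first are the Chern classes
$\lambda_i$ of the extended Hodge bundle. The second are the classes
$\ell_{ij}$, for $1\le i,j\le s$, of the Poincar\'e bundle pulled back
by the $i$-th and $j$-th projections, extended in any way to $\Xb$. The
third are the boundary strata, decorated with polynomials in the Chern
roots of their normal bundles. These are the piecewise polynomial
classes of \cite{MPS}. Together they generate the {\em tautological
ring} $R^*\subset\op{CH}^*(\Xb)$. We denote its image in cohomology by
$RH^*$, graded so that $RH^d\subset H^{2d}(\Xb)$. The {\em Gorenstein
kernel} in dimension $d$ is
$$
 K_d:=\{z\in RH^{n-d}\ :\ z\cdot\alpha=0\mbox{ for all }\alpha\in RH^d\}.
$$
The ring $RH^*$ is Gorenstein precisely when all $K_d$ vanish, that is,
when it is determined by its top intersection numbers.

The subring generated by the $\lambda_i$ is Gorenstein for every $g$, by
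van der Geer \cite{vdG2} and Esnault and Viehweg \cite{EV}. Less is
known once the boundary is included. The Chow ring for $g=3$ is computed
in \cite{vdG1}. Erdenberger, Grushevsky and Hulek found the top
intersection numbers of divisors for $g=4$ in \cite{EGH1}, and some of
them for all $g$ in \cite{EGH2}. Bae, Feusi, Iribar L\'opez and Molcho
\cite{BFIM} give a presentation of the tautological ring over the locus
of torus rank at most one, and ask for natural relations on general
toroidal compactifications. The simplest possibility would be that, as
for the $\lambda_i$, all relations can be read off from intersection
numbers.

We decide this in cohomology for every $g$, every $s$ and every fan
(Theorem \ref{main}):
$$
 RH^*\mbox{ is Gorenstein}\quad\Longleftrightarrow\quad
 g=1\ \mbox{ or }\ g+s\le5.
$$
Outside this range $R^*$ is not Gorenstein either. In particular duality
fails on every smooth projective toroidal compactification of $\calA_g$
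for $g\ge6$. We also locate the first failure for $g\le7$, and show that
for each $g\ge8$ the dimension of $K_6$ is unbounded as the fan varies
(Theorem \ref{kernel}).

A non-tautological class does not by itself contradict duality, since it
could be orthogonal to $RH^*$. We show, however, that a Hodge class
orthogonal to $RH^*$ vanishes on the very general fibre of $\varphi$
over each $\calA_k$. We then evaluate the locus of products with an
elliptic curve on a cycle near the fibre over $\calA_{g-2}$. This cycle
kills all tautological classes, and the value on the product locus is a
period of an elliptic cusp form.

The closest earlier work concerns curves. Petersen and Tommasi \cite{PT}
disproved the Gorenstein conjecture for $\overline\calM_{2,N}$ by means
of the Eisenstein cohomology of $\calA_2$. The relation between
$\calA_1\times\calA_1$ and cusp forms which underlies our case $g=2$
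appears there and in Petersen's sequel \cite{Pe}. Canning \cite{Ca}
detects Gorenstein kernels on $\overline\calM_{g,N}$ by intersecting
with non-tautological cycles, as we do, and conjectures the analogue of
the classification above. Further failures are found in \cite{CLS} and
\cite{Px}. On the open stack, $[\calA_1\times\calA_5]$ was shown to be
non-tautological in \cite{COP}; see \cite{GGI} for other $g$ and for the
connection with modular forms of weight $2g$. Our positive results
(Section 3) combine the stratification method of \cite{GHT} with the
automorphic results of \cite{CL} and \cite{Ta}, much as in \cite{CPT}.
The main new arguments are in Sections 2, 4 and 5, and the failure of
duality does not depend on those automorphic results.

\section{The boundary strata}

We begin by recalling the structure of the strata from
\cite[Chapters IV and VI]{FC} and \cite{Pk}. Let $S$ be a locally closed
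stratum of codimension $c$ lying over $\calA_k$, where $S=X$ is allowed.
Put $h=g-k$ and $r=h+s$. Let $T$ be the torus whose character lattice
$M$ has a basis $m_{ij}$ with $1\le i\le h$ and $i\le j\le r$. There is
a $T$-torsor $\Xi\to\calX_k^r$ for which the line bundle attached to
$m_{ij}$ has class $\pm\ell_{ij}$. The stratum corresponds to a basic
cone $\sigma\subset M^\vee_\RR$ of dimension $c$, which determines a
subtorus $T_\sigma$, and $S$ is the quotient by a finite group of
$$
 S':=\Xi/T_\sigma\rightarrow\calX_k^r .
$$
This is a torsor under the torus with character lattice $\sigma^\perp$.
Its normal bundle is the sum of the line bundles attached to a basis of
$M/\sigma^\perp$, whose classes we call $x_1,\dots,x_c$. The classes
$\lambda_i$ restrict to $S'$ as the corresponding classes of $\calA_k$.

Call a class on $S'$ {\em polynomial} if it is the pullback of a
polynomial in the classes $\lambda_i$ and $\ell_{ij}$ of $\calX_k^r$.
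{\em The polynomial classes are exactly the polynomials in
$x_1,\dots,x_c$ and in the classes $\lambda_i$, $\ell_{ij}$ of $\Xb$.}
Indeed, on $S'$ the $\ell_{ij}$ with $i\le h$ span the same space as the
$x_i$. By the Gysin sequence this space is the kernel of
$H^2(S')\to H^2(\Xi)$, and $\Xi$ is homotopy equivalent to a punctured
neighbourhood of $S'$. So we need only compare the remaining classes on
$\Xi$. Write $\pi_1(X)=\Lambda^s\rtimes\Sp(\Lambda)$, where
$(\Lambda,\omega)$ is the unimodular symplectic lattice of rank $2g$. Up
to a universal constant, $\ell_{ij}=\omega(u_i\cup u_j)$, where
$u_i:\pi_1(X)\to\Lambda$ is the $i$-th coordinate cocycle. On
$\pi_1(\Xi)$ these cocycles take values in $I^\perp$, for an isotropic
sublattice $I$ of rank $h$, and $\omega$ factors through $I^\perp/I$.
Hence the class $\ell_{ij}$ of $X$ becomes the class $\ell_{h+i,h+j}$ of
$\calX_k^r$, as required.

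The normalization of the closure of $S$ has a finite \'etale cover on
which the $c$ branches of the boundary are ordered. Let $P_S$ be a
connected component of this cover through which $S'$ factors. It is
smooth and proper, the classes $x_i$ extend to it, and it has a finite
map $\iota_S:P_S\to\Xb$. The decorated strata of the introduction are
the classes $\iota_{S*}P(x)$, for polynomials $P$. By the projection
formula all classes $\iota_{S*}P(x,\lambda,\ell)$ are tautological.

By the {\em pure part} of $H^j$ of a smooth stack we mean $W_jH^j$.
Restriction to an open subset is surjective on pure parts. A torus
torsor is open in a vector bundle, so its pure cohomology is a quotient
of that of its base. Let $\Hdg^d\subset H^{2d}(\Xb)$ be the space of
Hodge classes.

\begin{theorem}\label{fibre}
Let $B\in\calA_k$ be very general and let $F=\varphi^{-1}(B)$. If
$\alpha\in\Hdg^d$ is orthogonal to $RH^{n-d}$, then $\alpha|_F=0$.
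Consequently
\begin{equation}\label{bound}
 \dim K_d\ \ge\ \dim\big(\Hdg^d|_F\,\big/\,RH^d|_F\big).
\end{equation}
\end{theorem}

\begin{proof}
For a stratum $S$ over $\calA_k$ let $S_B$, $S'_B$ and $P_{S,B}$ denote
the fibres over $B$. The class $\lambda_1$ is the pullback of an ample
class on $\calA_g^\Sat$. Hence $[P_{S,B}]$ is a positive multiple of
$\lambda_1^{k(k+1)/2}\cap[P_S]$ in the homology of $P_S$. It follows
that the classes
\begin{equation}\label{cycles}
 \iota_{S*}\big(P(x,\ell)\cap[P_{S,B}]\big)\in H_*(F)
\end{equation}
have tautological image in $\Xb$.

We claim that they span the Hodge classes in $W_{-2d}H_{2d}(F)$. We
prove this by induction for every closed union $Y\subset F$ of sets
$S_B$, using only the strata which occur in $Y$. Choose $S_B$ open in
$Y$, and let $Y'$ be its complement. We have an exact sequence
\begin{equation}\label{exact}
 W_{-2d}H_{2d}(Y')\rightarrow W_{-2d}H_{2d}(Y)\rightarrow
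 W_{-2d}H^{\rm BM}_{2d}(S_B)
\end{equation}
of polarizable pure Hodge structures. Such structures are semisimple, so
the sequence remains exact on Hodge classes.

Up to a Tate twist the last term is a pure part of the cohomology of
$S_B$. If $\beta$ is a Hodge class in it, then its pullback to $S'_B$
comes from a Hodge class on $B^r$. The Hodge group of $B$ is $\Sp_{2k}$.
By the first fundamental theorem of invariant theory, the Hodge classes
on $B^r$ are therefore polynomials in the $\ell_{ij}$. So $\beta$ pulls
back to a class $P(x,\ell)$ on $S'_B$. Pullback along finite covers is
injective, so the same equality holds on the part of $P_{S,B}$ over
$S_B$. Thus the class (\ref{cycles}) restricts to a positive multiple of
$\beta$. The claim for $Y$ now follows from the claim for $Y'$.

The class $\alpha|_F$ is a morphism of mixed Hodge structures
$H_{2d}(F)\to\QQ(d)$. If it is non-zero, then by strictness it is
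non-zero on $W_{-2d}$, and by semisimplicity it is non-zero on a Hodge
class there. By the claim, $\alpha$ then pairs non-trivially with
$RH^{n-d}$. This proves the first statement.

Finally suppose that $\alpha\in\Hdg^d$ is orthogonal to $K_d$. The map
$RH^d\to(RH^{n-d}/K_d)^\vee$ is surjective, so there is an
$\alpha'\in RH^d$ with $\alpha-\alpha'$ orthogonal to $RH^{n-d}$. Then
$\alpha|_F=\alpha'|_F$. Hence the space on the right of (\ref{bound}) is
a quotient of the image of $\Hdg^d\to K_d^\vee$.
\end{proof}

\section{The tautological range}

Next we collect the cases in which all classes are tautological.

\begin{theorem}\label{low}
We have $RH^d=H^{2d}(\Xb)$, and hence $K_d=0$, in each of the following
cases:
$$
 g=1;\qquad g+s\le5;\qquad d\le4;\qquad d=5\mbox{ and }g\ge7.
$$
\end{theorem}

\begin{proof}
We use the analogue of (\ref{exact}) for closed unions of strata of
$\Xb$, and the classes $\iota_{S*}P(x,\lambda,\ell)$. The same induction
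shows that $RH^d=H^{2d}(\Xb)$ provided that, for every stratum, the pure
part of $H^j(\calX_k^r)$ with $j=2d-2c$ consists of polynomials in the
$\lambda_i$ and $\ell_{ij}$.

Let $\VV$ be the standard local system on $\calA_k$. Multiplication by
integers on the fibres splits the Leray filtration:
$$
 H^j(\calX_k^r)=\bigoplus_{p+q=j}
 H^p\big(\calA_k,{\textstyle\bigwedge}^q(\VV^{\oplus r})\big).
$$
An irreducible summand $\VV_\mu$ of $\bigwedge^q(\VV^{\oplus r})$
satisfies $\mu_1\le r$, $|\mu|\le q$ and $|\mu|\equiv q\bmod 2$. The
trivial summands are spanned by polynomials in the $\ell_{ij}$. If
$k=1$ and $\mu\ne0$, then $H^p(\calA_1,\VV_\mu)$ vanishes unless $p=1$
and $|\mu|$ is even, in which case $j$ is odd. Since $H^*(\calA_1)=\QQ$,
this settles $g=1$.

In general the pure part of $H^p(\calA_k,\VV_\mu)$ is the image of
$IH^p(\calA_k^\Sat,\VV_\mu)$. We use the description of this group in
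\cite{Ta}, which rests on the Zucker conjecture and Arthur's
classification. Put $w_i=\mu_i+k+1-i$. Over $\CC$ the intersection
cohomology is a direct sum indexed by parameters
$\psi=\boxplus\,\pi_i[m_i]$, where the $\pi_i$ are self-dual algebraic
cuspidal representations of level one of groups $\op{PGL}_{n_i}$. Each
weight $b$ of $\pi_i$ gives a segment of $m_i$ consecutive integers with
centre $b$, and these segments partition $\{0,\pm w_1,\dots,\pm w_k\}$.
As a representation of the Lefschetz $\SL_2$, the summand of $\psi$ is
contained in the spin representation of $\op{Spin}_{2k+1}$ restricted to
the $\SL_2$ of the parameter. For $\psi=1[2k+1]$ we have $\mu=0$, and
the summand is spanned by polynomials in the $\lambda_i$.

Any other parameter contains a term $\pi[m]$ with $\pi$ non-trivial. Let
$b_0$ be the largest weight of $\pi$. By \cite[Theorem F]{CL}, either
$m$ is odd and $b_0\ge11$, or $m$ is even and $b_0=\frac{11}2$ or
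$b_0\ge\frac{15}2$. In all cases $w_1\ge b_0+\frac12(m-1)\ge6$. Since
$w_1\le k+r=g+s$, this settles $g+s\le5$.

For the last two cases we bound the degree. A segment with centre $b>0$
and length $m$ consists of positive integers, so $b>m/2$. It contributes
$mb$ to $\sum w_i=|\mu|+\dim\calA_k$, and $\lfloor m^2/4\rfloor$ to the
highest $\SL_2$-weight of the spin representation. The segment with
centre $0$ contributes equal amounts to both. So if $\psi$ occurs in
degree $p$, then
$$
 j\ \ge\ p+|\mu|\ \ge\ \sum_{b>0}\big(mb-\lfloor m^2/4\rfloor\big).
$$
Each term exceeds $mb/2$. The term of $b_0$ is at least $11$, except
that it equals $10$ for $(b_0,m)=(\frac{11}2,2)$. Therefore $j\le10$
forces $j=10$ and $w_1=6$, and hence $k\le6$. For $d\le5$ this can
happen only when $d=5$, $c=0$ and $g\le6$.
\end{proof}

\section{The product locus}

Let $g\ge2$ and $0\le a\le s$. Consider the stack of products
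$E\times A'$ of an elliptic curve and a principally polarized abelian
variety of dimension $g-1$, together with $s$ points of which the first
$a$ lie on $A'$. It has a finite unramified map to $X$. We denote the
resulting cycle by $Z_a$. Its codimension is
$$
 d=g-1+a .
$$

\begin{theorem}\label{period}
Let $B\in\calA_{g-2}$ be very general, and let $f$ be a cusp form of
weight $2g+2a$ for $\SL_2(\ZZ)$. There is a linear form $\rho_f$ on
$H^{2d}(X,\CC)$ with the following properties.
\begin{itemize}
\item[{\rm(i)}] It vanishes on polynomials in the $\lambda_i$ and
$\ell_{ij}$.
\item[{\rm(ii)}] It vanishes on any class which restricts to zero on
$X\cap\varphi^{-1}(O)$ for some neighbourhood $O$ of $B$ in
$\calA_g^\Sat$.
\item[{\rm(iii)}] For a constant $C\ne0$ we have
$$
 \rho_f[Z_a]=C\int_0^\infty f(iy)\,y^{2g+a-3}\,dy .
$$
\end{itemize}
\end{theorem}

\begin{proof}
We construct a bundle of nilmanifolds over the modular curve which maps
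to $X$, and integrate against a closed form on it.

\smallskip\noindent{\it The bundle.} Put $k=g-2$ and write
$$
 \Lambda=I\oplus\Lambda_B\oplus I',\qquad I=\langle e_1,e_2\rangle,
 \quad I'=\langle e_1',e_2'\rangle,\quad
 \omega(e_i,e_j')=\delta_{ij},
$$
where $I$ and $I'$ are isotropic and orthogonal to $\Lambda_B$. Let
$U\subset\Sp(\Lambda_\RR)$ be the unipotent group acting trivially on
$I$ and on $I^\perp/I$. We identify $\mathfrak{sp}(\Lambda_\RR)$ with
$\Sym^2\Lambda_\RR$ by letting $vv'$ act as
$\omega(v,\cdot)v'+\omega(v',\cdot)v$. The Lie algebra of $U$ is then
$\Sym^2I_\RR\oplus I_\RR\Lambda_{B,\RR}$. Put
$N=\Lambda_\RR^s\rtimes U$, with Lie algebra $\mathfrak n$. The group
$\SL_2$ acts on $I$, dually on $I'$ and trivially on $\Lambda_B$, and
hence on $N$. Let $\HH$ be the upper half plane and
$$
 \calL:=\big(N(\ZZ)\rtimes\SL_2(\ZZ)\big)\backslash(N\times\HH).
$$
This oriented orbifold is proper over $\SL_2(\ZZ)\backslash\HH$.

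Let $\tau_B$ be a period matrix of $B$. For $z\in\HH$ and $t\ge1$ put
$$
 Y(z)=\frac1{\op{Im}z}
 \begin{pmatrix}|z|^2&\op{Re}z\\ \op{Re}z&1\end{pmatrix},\qquad
 \tau_t(z)=\begin{pmatrix}itY(z)&0\\0&\tau_B\end{pmatrix}.
$$
The universal cover of $X$ is the product of $\Lambda_\RR^s$ with the
Siegel space. Since $Y(\gamma z)=\gamma Y(z)\,{}^t\gamma$, the formula
$(u,\nu,z)\mapsto(u,\nu\tau_t(z))$ defines mutually homotopic maps
$j_t:\calL\to X$.

\smallskip\noindent{\it The form.} For $v=v_1e_1+v_2e_2$ put
$v^*=v_2e_1'-v_1e_2'$. The map $v\mapsto v^*$ is $\SL_2$-equivariant,
and $\omega(v,v^*)=0$. Choose a basis $\beta_1,\dots,\beta_{2k}$ of
$\Lambda_B$, and let a superscript $(i)$ refer to the $i$-th factor of
$\Lambda_\RR^s$. Define
$$
 \Phi(v)=v^2\wedge v\beta_1\wedge\dots\wedge v\beta_{2k}\wedge
 \bigwedge_{i=1}^a\big(v^{(i)}\wedge v^{*(i)}\big)\ \in\
 {\textstyle\bigwedge}^{2d-1}\mathfrak n .
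$$
We have $[v\beta,v\beta']=\omega(\beta,\beta')v^2$, and $v^2$ and
$v\beta$ annihilate $v$ and $v^*$. So the factors of $\Phi(v)$ span a
subalgebra. This subalgebra is nilpotent, hence unimodular, and so
$\Phi(v)$ is a cycle for Lie algebra homology. Contracting it with an
invariant volume form gives a closed left invariant form $\Omega(v)$ on
$N$. As $\Phi$ is homogeneous of degree $w=2k+2a+2=2g+2a-2$, we may
regard $\Omega$ as an $\SL_2$-equivariant linear map on $\Sym^wI_\CC$.

The cusp form $f$ has weight $w+2$. Hence
$\xi_0=f(z)(ze_1+e_2)^w\,dz$ is a closed $\SL_2(\ZZ)$-equivariant
$1$-form with values in $\Sym^wI_\CC$. Near the cusp we have $\xi_0=dG$
with $G(z)=\int_{i\infty}^z\xi_0$. There we replace it by
$d(\chi(\op{Im}z)G)$, where $\chi$ is $1$ on $[0,2]$ and $0$ on
$[3,\infty)$. This gives a closed equivariant form $\xi$ with compact
support modulo $\SL_2(\ZZ)$. Since $G$ tends to $0$ on vertical lines,
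$\xi$ and $\xi_0$ have the same integral over the imaginary axis.

Applying $\Omega$ to the values of $\xi$ yields a closed compactly
supported form $\eta$ on $\calL$, of degree $\dim\calL-2d$. Each of its
terms contains {\em exactly one} differential from $\HH$. We set
$$
 \rho_f(\alpha):=\int_\calL\eta\wedge j_t^*\alpha ,
$$
which does not depend on $t$.

\smallskip\noindent{\it Properties (i) and (ii).} On $\calL$ the dual
Hodge bundle is an extension of the constant bundle $\op{Lie}B$ by the
flat bundle $I_\CC$. So $j_t^*\lambda_i=0$ for $i>0$. The class
$\ell_{ij}$ is represented by a multiple of $\omega(du_i,du_j)$, which
contains no differential from $\HH$. A form of top degree needs two such
differentials, and (i) follows. As $t\to\infty$ the maps $\varphi\circ
j_t$ converge to $B$ uniformly on compact sets, by the definition of the
Satake topology. This gives (ii).

\smallskip\noindent{\it The preimage of $Z_a$.} An elliptic factor is a
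unimodular sublattice $\Lambda_E\subset\Lambda$ of rank two whose real
span is stable under the complex structure $J$. We find these at the
point $\nu\tau_t(z)$, for $t$ large and $z$ in a compact neighbourhood
of the support of $\xi$ modulo $\SL_2(\ZZ)$.

If $\nu^{-1}y$ has components $(y_1,y_2,y_3)$ in
$I_\RR\oplus\Lambda_{B,\RR}\oplus I'_\RR$, then the Hodge norm of $y$ is
given by
$$
 |y|^2=t^{-1}\,{}^ty_1Y(z)^{-1}y_1+|y_2|_B^2+t\,{}^ty_3Y(z)y_3 .
$$
Here $y_3$ is independent of $\nu$, and so is $y_2$ when $y_3=0$. Hence
there is an $\varepsilon>0$, independent of $t$, such that
$|y|^2\ge\varepsilon$ on $\Lambda\setminus I$ and
$|y|^2\ge\varepsilon t$ on $\Lambda\setminus I^\perp$.

Suppose first that $\Lambda_E\cap I=0$. The lattice $\Lambda_E$ has
covolume one, so it has a basis with $|y|^2|y'|^2\le\frac43$. For
$t>4/(3\varepsilon^2)$ both basis vectors must lie in $I^\perp$. Thus
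$\Lambda_{E,\RR}$ is contained in
$I_\RR^\perp\cap JI_\RR^\perp=\nu\Lambda_{B,\RR}$, and the image of
$\Lambda_E$ in $I^\perp/I$ defines an elliptic curve in $B$. As $B$ is
very general, this means that $k=1$ and
$\Lambda_{E,\RR}=\nu\Lambda_{B,\RR}$. This condition fixes the
off-diagonal block of the period matrix, so it is cut out transversally,
and it does not involve $z$. The corresponding branches of
$j_t^{-1}Z_a$ are products of a submanifold of $N$ with $\HH$. The form
$\eta$ restricts to zero on them, again because it has only one
differential from $\HH$.

Suppose now that $\Lambda_E\cap I\neq0$. Then $\Lambda_E$ has a basis
$e,e'$ with $e\in I$ and $\omega(e,e')=1$, and
$I=\ZZ e\oplus(I\cap e'^\perp)$. After applying an element of
$\SL_2(\ZZ)$ we have $e=e_1$ and $e'=e_1'+y$ with $y\in I^\perp$. The
element $\exp(e_1y)\in U(\ZZ)$ maps $\langle e_1,e_1'\rangle$ to
$\Lambda_E$. Using also the translations in $\Lambda^s$, we see that all
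these branches are equivalent to a single one, namely
$$
 \tau_{12}=\dots=\tau_{1g}=0,\qquad
 u_1,\dots,u_a\in\langle e_1,e_1'\rangle^\perp_\RR .
$$
The entries $\tau_{13},\dots,\tau_{1g}$ of $\nu\tau_t(z)$ are real
linear coordinates for the $e_1\Lambda_B$-component of $\log\nu$. Where
they vanish, $\op{Re}\tau_{12}$ is the $e_1e_2$-component of $\log\nu$,
and $\op{Im}\tau_{12}=t\op{Re}z/\op{Im}z$. So $j_t$ is transversal to
this branch, and the preimage is $N_0\times i\RR_{>0}$. Here
$N_0\subset N$ is the rational subgroup on which these two components of
$\log\nu$ vanish and $u_1,\dots,u_a$ are orthogonal to $e_1$ and $e_1'$.
The stabilizer of this preimage contains $N_0(\ZZ)$ with finite index.

\smallskip\noindent{\it Property (iii).} Let $\mathfrak n_0$ be the Lie
algebra of $N_0$. A basis of $\mathfrak n/\mathfrak n_0$ consists of
$e_1e_2$, the $e_1\beta_j$, and $e_1^{(i)},e_1'^{(i)}$ for $i\le a$.
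Modulo $\mathfrak n_0$ we have
$$
 v^2\equiv2v_1v_2\,e_1e_2,\quad v\beta_j\equiv v_1e_1\beta_j,\quad
 v^{(i)}\equiv v_1e_1^{(i)},\quad v^{*(i)}\equiv v_2e_1'^{(i)} .
$$
Therefore $\Omega(v)$ restricts to $N_0$ as $v_1^{2k+a+1}v_2^{a+1}$
times a fixed invariant volume form. Integrating first over the compact
manifold $N_0(\ZZ)\backslash N_0$, we find that $\rho_f[Z_a]$ is a
non-zero constant times $\int_0^{i\infty}f(z)z^{2k+a+1}dz$. Since
$2k+a+1=2g+a-3$, this is (iii).
\end{proof}

\begin{remark}
Up to a non-zero factor the integral is $L(f,2g+a-2)$. For $g=2$ this is
the central value, which also governs the Eisenstein classes used in
\cite{PT}.
\end{remark}

\section{The Gorenstein kernel}

We now combine the preceding results. Let $d_0$ be the least $d$ with
$K_d\ne0$, and put $d_0=\infty$ if there is none. Let $\delta$ be the
number of boundary strata of codimension one which lie over $\calA_6$.

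\begin{theorem}\label{kernel}
For every compactification $\Xb$ the number $d_0$ is as follows:
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$g=1$ or $g+s\le5$ & $2\le g\le6$ and $g+s\ge6$ & $g=7$ & $g\ge8$\\
\hline
$\infty$ & $5$ & $6$ & $6\le d_0\le g-1$\\
\hline
\end{tabular}
\end{center}
Moreover $\dim K_6\ge\delta$ for $g\ge7$, and $K_{g-1}\ne0$ for $g\ge8$.
\end{theorem}

\begin{proof}
The first column and all lower bounds for $d_0$ follow from Theorem
\ref{low}.

Suppose that the integral in Theorem \ref{period} is non-zero for some
$a\le s$ and some $f$. Let $\overline Z_a$ be the closure of $Z_a$ in
$\Xb$ and let $F=\varphi^{-1}(B)$. If $[\overline Z_a]-\alpha$ vanished
on $F$ for a tautological class $\alpha$, then by proper base change it
would vanish on $\varphi^{-1}(O)$ for a neighbourhood $O$ of $B$.
Properties (i) and (ii) would give $\rho_f[Z_a]=0$, contrary to (iii).
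So (\ref{bound}) shows that $K_{g-1+a}\ne0$.

For $2\le g\le6$ and $g+s\ge6$ we take $a=6-g$ and the discriminant
$f=\Delta$, which is positive on the imaginary axis. This gives
$K_5\ne0$.

For $g\ge8$ we take $a=0$ and the form $f=\Delta E_4^m$ or
$f=\Delta E_4^mE_6$ of weight $2g$. Then $f(iy)>0$ for $y>1$, and
$f(i/y)=(-1)^gy^{2g}f(iy)$. Thus
$$
 \int_0^\infty f(iy)y^{2g-3}dy=
 \int_1^\infty f(iy)\big(y^{2g-3}+(-1)^gy\big)dy>0 ,
$$
and $K_{g-1}\ne0$.

It remains to prove that $\dim K_6\ge\delta$ for $g\ge7$. This also
covers the column $g=7$, where always $\delta\ge1$. Let $S$ be a stratum
of codimension one over $\calA_6$, with normal class $x$. The line
bundles attached to characters in $\sigma^\perp$ have hermitian metrics
whose curvature forms are linear combinations of the forms
$\omega(du_i,du_j)$ on $\calX_6^r$. Using these metrics we retract $S'$
onto a compact torus bundle over $\calX_6^r$. The projection $q$ of this
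bundle to $\calA_6$ has as fibre a compact oriented nilmanifold $Q$,
with Lie algebra $\mathfrak q$.

The connection forms and the forms $\omega(du_i,du_j)$ generate a
differential algebra isomorphic to
$(\bigwedge\mathfrak q^\vee)^{\Sp_{12}}$. By Nomizu's theorem \cite{No}
we obtain a ring homomorphism
\begin{equation}\label{nomizu}
 H^*(Q,\RR)^{\Sp_{12}}\rightarrow H^*(S',\RR)
\end{equation}
which splits restriction to a fibre, and whose image contains all the
$\ell_{ij}$. The left hand side satisfies Poincar\'e duality, because
$\Sp_{12}$ is reductive. The $\ell_{ij}$ with $i\le j$ are linearly
independent on a fibre of $\calX_6^r$, and $x$ belongs to a character
outside $\sigma^\perp$. So $x$ is non-zero on $Q$. Hence the image of
(\ref{nomizu}) contains a class $\kappa$ of degree $\dim Q-2$ with
$q_*(\kappa x)=1$.

Let $\rho_\Delta$ be the form on $H^{10}(\calA_6,\CC)$ given by Theorem
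\ref{period} for a very general $B\in\calA_4$. Put $F=\varphi^{-1}(B)$
and
$$
 \rho_S(\alpha):=\rho_\Delta\big(q_*(\kappa\cdot\alpha|_{S'})\big),
 \qquad\alpha\in H^{12}(\Xb,\CC).
$$
If $\alpha$ is tautological, then $\alpha|_{S'}$ is polynomial, since no
other boundary stratum has a closure which meets $S$. The product of
$\kappa$ with two of the $\ell_{ij}$ vanishes, for degree reasons in
(\ref{nomizu}). So $q_*(\kappa\cdot\alpha|_{S'})$ is a polynomial in the
$\lambda_i$, and $\rho_S(\alpha)=0$ by (i). If $\alpha|_F=0$, then
$\alpha$ vanishes over a neighbourhood of $B$, and $\rho_S(\alpha)=0$ by
(ii). Thus $\rho_S$ induces a linear form on $\Hdg^6|_F/RH^6|_F$.

Let $\zeta_S\in\Hdg^6$ be the class of the closure of the locus in $S$
which lies over $\calA_1\times\calA_5$. By the self-intersection formula
$\zeta_S|_{S'}$ is a non-zero multiple of
$x\cdot q^*[\calA_1\times\calA_5]$. Hence $\rho_S(\zeta_S)\ne0$ by
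(iii). On the other hand $\zeta_S$ vanishes on every other stratum of
codimension one. So the $\delta$ classes $\zeta_S$ are linearly
independent in $\Hdg^6|_F/RH^6|_F$, and (\ref{bound}) applies.
\end{proof}

\begin{theorem}\label{main}
Let $\Xb$ be any projective toroidal compactification of $\calX_g^s$
given by a basic fan. The following are equivalent:
\begin{itemize}
\item[{\rm(a)}] $g=1$ or $g+s\le5$;
\item[{\rm(b)}] $RH^*$ is the whole even cohomology of $\Xb$;
\item[{\rm(c)}] $\dim RH^d=\dim RH^{n-d}$ for all $d$;
\item[{\rm(d)}] $RH^*$ is Gorenstein.
\end{itemize}
If these conditions fail, then $R^*$ is not Gorenstein. In particular,
neither ring is Gorenstein for $\calA_g$ with $g\ge6$.
\end{theorem}

\begin{proof}
Theorem \ref{low} shows that (a) implies (b), and (b) implies (c) by
Poincar\'e duality on $\Xb$. By Theorem \ref{low} an ample class $H$
always lies in $RH^1$. Under (c), the injective maps
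$H^{n-2d}:RH^d\to RH^{n-d}$ for $2d\le n$ are bijective. Then $RH^*$ is
stable under the Lefschetz decomposition. Since it consists of rational
Hodge classes, the Hodge--Riemann relations give (d). Theorem
\ref{kernel} shows that (d) implies (a).

Finally suppose that $R^*$ is Gorenstein. The degree map is non-zero on
$R^n$, because $H^n\ne0$. So $R^n$ is the socle and the intersection
pairing on $R^*$ is perfect. The map $R^*\to RH^*$ is then an
isomorphism, and (d) holds.
\end{proof}

\begin{remark}
For $g\ge8$ there are cones of dimension at least two over $\calA_6$.
By refining the fan we can make $\delta$ as large as we like. For such
fans $d_0=6$, and $\dim K_6$ is unbounded for fixed $g$ and $s$.
\end{remark}

\begin{remark}
In the range (a) our statement concerns cohomology only. There $R^*$ is
Gorenstein if and only if it injects into cohomology, which we do not
decide. Nor do we give a presentation of $R^*$ outside this range. The
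theorem shows that top intersection numbers of tautological classes
cannot supply one.
\end{remark}

\end{document}
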